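\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bz}{\mathbf Z}
\newcommand{\br}{\mathbf R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{On the Nielsen realization problem for 2--groups\\ acting on homotopy $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth action of a finite 2--group on a homotopy $K3$ surface
has the same action on cohomology as a group of isometries of a Ricci-flat
$K3$ surface. This solves the smooth Nielsen realization problem for the $K3$
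manifold for all 2--groups. We also extend Mukai's classification to smooth
actions of arbitrary finite groups, up to a normal subgroup of odd order. The
proofs rest on the indices of Dirac operators over quotient $V$ manifolds.

\medskip\noindent
{\bf AMS Classification}\quad 57M60; 57K41, 14J28

\noindent
{\bf Keywords}\quad $K3$ surface, group action, spin $V$ manifold, Dirac operator
\end{abstract}

The finite groups of symplectic automorphisms of $K3$ surfaces were classified
by Nikulin \cite{N} and Mukai \cite{Mu}. Much less is known about finite groups
of diffeomorphisms. The smooth Nielsen realization problem, posed for the $K3$
manifold by Farb and Looijenga \cite{FL}, asks which finite groups of
automorphisms of the intersection form lift to groups of diffeomorphisms. They
determined the groups that lift to isometries of a Ricci-flat metric, and they
solved the smooth problem for groups of order two. Involutions had been studied
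earlier by Matumoto \cite{Ma}, Ruberman \cite{R} and Bryan \cite{Br}, and further
obstructions were found in \cite{Ba,Ka,Ko,KMT}. Chen and Kwasik \cite{CK1,CK2}
obtained theorems of Mukai's type for actions that preserve a symplectic form.
As far as we know, the smooth problem has not been solved even for the groups
of order four.

In \cite{U} Ue closes up a spin 4--manifold by cones over spherical
3--manifolds, applies the $V$ manifold version \cite{FF} of the 10/8 theorem
\cite{Fu}, and evaluates the contribution of each cone to the index of the Dirac
operator. We apply this method to the orbit spaces of a homotopy $K3$ surface
$X$. For a cyclic 2--group acting trivially on $H^+(X)$, we compare two spin
structures on the orbit space and find that all the cones contribute with the
same sign. This determines the indices of certain twisted Dirac operators as
well, and these indices obstruct the actions of all other 2--groups that are not
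realized by isometries. We conclude that a finite 2--group lifts to
diffeomorphisms if and only if it lifts to isometries of a Ricci-flat metric
(Theorem~\ref{main} and Corollary~\ref{nielsen}). For any finite group acting
smoothly on $X$, the subgroup acting trivially on $H^+(X)$ is an extension of one
of Mukai's groups by a group of odd order (Theorem~\ref{general}). In particular
the only nonabelian simple groups that act are $A_5$, $A_6$ and $PSL(2,7)$. We do
not solve the problem for groups of odd order, and we show that
Theorem~\ref{main} is false for $\bz_3$ on a certain homotopy $K3$ surface.

\section{Two constraints on the index of the Dirac operator}

Manifolds and group actions are smooth, and actions on manifolds are effective.
Indices are counted over the complex numbers. Our first tool is the theorem of
Fukumoto and Furuta, in the form used in \cite{U}.

\begin{thm}[\cite{FF}]\label{FF}
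The index $\ind D(Z)$ of the Dirac operator of a closed spin $V$ 4--manifold $Z$
with $b_1(Z)=0$ is even. If it is not zero, then
$1-b^-(Z)\le \ind D(Z)\le b^+(Z)-1$.
\end{thm}

The second tool takes account of a group acting on the $V$ manifold. Let $X$ be
a closed simply connected spin Riemannian 4--manifold, and let $P$ be its space
of self-dual harmonic forms. Let $S=S^+\oplus S^-$ be the spinor bundle, with the
convention that $\Lambda^+$ acts on $S^+$, and let $j$ be its quaternionic
structure. Every orientation preserving isometry $h$ has two spin lifts
$\pm\hat h$ to $S$, and they commute with $j$. Let $L$ be a Hermitian line bundle
with a unitary connection whose curvature $F$ is harmonic. We write $D_L$ for the
Dirac operator on $S\otimes L$, and $\Ind D_L$ for the virtual vector space
$\ker D_L-\operatorname{coker}D_L$. Its dimension is $c_1(L)^2/2-\sign X/8$.

\begin{defn}
Let $h$ be an orientation preserving isometry of $X$. A \emph{symmetry} over $h$
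is a bundle map of $S\otimes L$ that covers $h$, preserves the norm, the
connection and the Clifford multiplication by real vectors, and is either complex
linear or conjugate linear. Its \emph{sign} is $1$ in the first case and $-1$ in
the second.
\end{defn}

If $h^*c_1(L)=\epsilon c_1(L)$ with $\epsilon=\pm1$, then $h^*F=\epsilon F$. Since
$X$ is simply connected, $h$ has a lift $h_L$ to $L$ that preserves the
connection and is linear or conjugate linear according to $\epsilon$. Hence
$\hat h\otimes h_L$ or $j\hat h\otimes h_L$ is a symmetry of sign $\epsilon$ over
$h$. Two symmetries over $h$ of the same sign differ by a constant in $S^1$. All
symmetries commute with $D_L$.

\begin{prop}\label{BU}
Let $H$ be a finite group of symmetries, and let $\chi\colon H\to\{\pm1\}$ be the
sign. Let $N\subset\ker\chi$ be a normal subgroup of $H$ that acts trivially on
$P$. If $(\Ind D_L)^N$ has positive dimension, then the top Stiefel--Whitney
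class of the representation $P\otimes\chi$ of $H/N$ is zero in
$H^{b^+(X)}(H/N;\bz_2)$.
\end{prop}

\begin{proof}
Consider the monopole map
\[ \mu(a,\psi)=(F^++d^+a-q(\psi),\ D_L\psi+a\cdot\psi), \]
where $a$ is an imaginary coclosed 1--form, $\psi$ is a section of $S^+\otimes L$,
and $q$ is the usual quadratic term. Let $h\in H$ act on imaginary forms by
$\chi(h)h_*$, and let $C=\{\pm1\}$ act by multiplication on spinors and trivially
on forms. Then $\mu$ is $C\times H$ equivariant.

We use the finite dimensional approximation of \cite{Fu,BF}. Put
$l=d^+\oplus D_L$. Let $W$ be the sum of the eigenspaces of $ll^*$ with
eigenvalues below a large constant, and let $V=l^{-1}(W)$. The restriction of
$\mu$ to the one point compactification $V^c$ misses the unit sphere of
$W^\perp$, and the standard retraction turns it into a map $f\colon V^c\to W^c$.
All these choices are invariant, so $f$ is equivariant. Split $V=V_0\oplus V_1$
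and $W=W_0\oplus W_1$ into forms and spinors. Then $W_0=V_0\oplus(P\otimes\chi)$
and $V_1-W_1=\Ind D_L$. On $V_0^c$ the map $f$ is $a\mapsto F^++d^+a$, and by
scaling $F^+$ to zero it is equivariantly homotopic to the inclusion.

Now restrict $f$ to the fixed points of $N$. This is the monopole map of the
$V$ manifold $X/N$, and it is equivariant for $C\times Q$, where $Q=H/N$. We work
in Borel cohomology with $\bz_2$ coefficients, whose coefficient ring is
$H^*(Q;\bz_2)[t]$. The Thom class of $W^N$ pulls back to $\alpha$ times the Thom
class of $V^N$ for some $\alpha$ in this ring. Restricting this relation to
$(V_0^N)^c$ gives an equation of mod 2 Euler classes
\[ \alpha\, e(V_1^N)=e(W_1^N)\,e(P\otimes\chi). \]
Since $C$ acts by $-1$ on spinors, $e(V_1^N)$ and $e(W_1^N)$ are monic
polynomials in $t$, of degrees $\dim_\br V_1^N>\dim_\br W_1^N$. The class
$e(P\otimes\chi)$ lies in $H^*(Q;\bz_2)$. So the right hand side has smaller
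degree than a monic polynomial that divides it, and it must be zero. Its leading
coefficient is $e(P\otimes\chi)$, which is the class in the statement.
\end{proof}

\begin{rem}
When $N$ and $\chi$ are trivial, this argument is due to Baraglia \cite{Ba}. The
combination of a spin lift with $j$ appears in \cite{Br} and \cite{Ka}, and
conjugate linear involutions are treated in \cite{KMT}. For us the freedom to
divide by $N$ is essential, because the class in question may vanish in the
cohomology of $H$ and still be nonzero in that of $H/N$.
\end{rem}

\section{Contributions from the fixed points to the indices of the Dirac operators}

From now on $X$ is a closed smooth 4--manifold homotopy equivalent to a $K3$
surface, and $G$ is a finite group acting on $X$. We fix an invariant metric. Put
$\Lambda=H^2(X;\bz)$, so that $P$ is an invariant positive definite 3--plane in
$\Lambda\otimes\br$. Any other such plane projects isomorphically onto $P$, and
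hence gives the same representation of $G$. The action preserves the orientation
of $X$, because $\sign X=-16$. It also preserves the orientation of $P$, because
the Seiberg--Witten invariant of the spin structure is odd \cite{MS} and changes
sign with this orientation. We denote the kernel of $G\to SO(P)$ by $G_0$.

A fixed point $x$ of $g\ne1$ is said to be of \emph{type $SU(2)$} if $g$ acts
trivially on $\Lambda^+_x$. Equivalently, a spin lift of $g$ acts on $S^+_x$ by
$\pm1$. In this case $g$ acts near $x$ as
$\operatorname{diag}(e^{i\theta_x},e^{-i\theta_x})$, in complex coordinates
compatible with the orientation, and $x$ is an isolated fixed point.

Suppose that all the fixed points of $g\in G_0\setminus\{1\}$ are of type $SU(2)$.
The $G$--signature theorem \cite{AS} gives
$\sign(g,X)=\sum_x\cot^2(\theta_x/2)$, and the Lefschetz number of $g$ is the
number of fixed points. The sum of these two numbers is $2+2\tr(g|P)=8$. Therefore
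\begin{equation}\label{sum}
\sum_{x\in\Fix(g)}\frac1{4\sin^2(\theta_x/2)}=2 .
\end{equation}
Let $\gamma$ be a symmetry of sign $1$ over $g$. It acts on $S_x^+\otimes L_x$ by
a scalar $u_x$ of modulus one, and on $S_x^-\otimes L_x$ with eigenvalues
$u_xe^{\pm i\theta_x}$. The fixed point formula of Atiyah and Bott \cite{AB} gives
\begin{equation}\label{trace}
\tr(\gamma|\Ind D_L)=\sum_{x\in\Fix(g)}\frac{u_x(2-2\cos\theta_x)}{\det(1-dg_x)}
=\sum_{x\in\Fix(g)}\frac{u_x}{4\sin^2(\theta_x/2)} .
\end{equation}
We first take $L$ to be trivial and write $D$ for $D_L$.

\begin{prop}\label{spin}
Let $g\in G_0$ have order $2^n$. Then $g$ has a spin lift $\hat g$ of order $2^n$
with the following properties.
\begin{enumerate}
\item $\hat g$ acts trivially on $S^+_x$ for every fixed point $x$ of $g$.
\item $\tr(\hat g^k|\Ind D)=2$ for every $k$.
\end{enumerate}
In particular, if $n\ge1$ then all the fixed points of $g$ are of type $SU(2)$.
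\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ we take $\hat g=1$. Let $n\ge1$, and let
$\kappa$ be the lift of $g^2$ given by the induction hypothesis. By property (2),
the part of $\Ind D$ fixed by $\kappa$ has dimension $2$. Choose a spin lift
$\hat g$ of $g$. Then $\hat g^2=\pm\kappa$.

Suppose that $\hat g^2=-\kappa$. Then $j\hat g$ is a symmetry of sign $-1$ whose
square is $\kappa$. Apply Proposition~\ref{BU} with $H=\langle j\hat g\rangle$ and
$N=\langle\kappa\rangle$. Here $H/N=\bz_2$ acts on $P\otimes\chi$ by $-1$. So
$w_3(P\otimes\chi)$ is the cube of the generator of $H^1(\bz_2;\bz_2)$, which is
not zero. This is a contradiction, and hence $\hat g^2=\kappa$.

At a fixed point $x$ of $g$, the lift $\hat g$ acts on $S_x^+$ by an element of
$Sp(1)$ whose square is $1$. This element is a scalar $\epsilon_x=\pm1$. Thus all
the fixed points of $g$ are of type $SU(2)$. The same holds for the odd powers of
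$g$, which have the same fixed points, and by induction for the nontrivial even
powers. So $Z=X/\langle g\rangle$ is a $V$ manifold whose singularities are cones
over lens spaces, with $b_1(Z)=0$ and $b^+(Z)=3$.

Both $\hat g$ and $-\hat g$ have order $2^n$, and each defines a spin structure on
$Z$. The corresponding indices $k_+$ and $k_-$ are the multiplicities of the
eigenvalues $1$ and $-1$ of $\hat g$ on $\Ind D$. Hence $k_++k_-=2$. By
Theorem~\ref{FF} both numbers are even and at most $2$. Replacing $\hat g$ by
$-\hat g$ if necessary, we have $k_+=2$ and $k_-=0$. By \eqref{trace},
\[ 2=k_+-k_-=\frac1{2^{n-1}}\sum_{\substack{0<k<2^n\\ k\text{ odd}}}\ \
\sum_{x\in\Fix(g)}\frac{\epsilon_x}{4\sin^2(k\theta_x/2)} . \]
By \eqref{sum} each inner sum is at most $2$, with equality only when every
$\epsilon_x$ is $1$. This proves (1), and also (2) for odd $k$. For even $k$,
property (2) is the induction hypothesis.
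\end{proof}

\begin{cor}\label{bound}
Let $g\in G$ be a nontrivial element whose order is a power of $2$. Then $g$ acts
nontrivially on $\Lambda$. If $g\in G_0$, then $|\tr(\gamma|\Ind D_L)|\le2$ for
every $L$ and every symmetry $\gamma$ of sign $1$ over $g$.
\end{cor}

\begin{proof}
We may assume that $g\in G_0$. Then
$\sign(g,X)=\sum\cot^2(\theta_x/2)\ge0$, whereas $\sign X=-16$. The second claim
follows from \eqref{sum} and \eqref{trace}.
\end{proof}

\begin{rem}
The case $n=1$ of Proposition~\ref{spin} is contained in Bryan's theorem on
involutions \cite{Br}. In that case $Z$ has eight cones over $\mathbf{RP}^3$, whose
contributions $\delta(\mathbf{RP}^3,c)=\pm1$ in the sense of \cite{U} must all be
equal. The first claim of Corollary~\ref{bound} is due to Matumoto \cite{Ma} and
Ruberman \cite{R}.
\end{rem}

Next we twist the Dirac operator by a \emph{root}, that is, by a class
$v\in\Lambda$ with $v\cdot v=-2$.

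\begin{prop}\label{twisted}
Let $H\subset G$ be a 2--group, and let $v$ be a root such that $hv=\chi(h)v$ for
a character $\chi\colon H\to\{\pm1\}$. Put $N=G_0\cap\ker\chi$. Then
$w_3(P\otimes\chi)=0$ in $H^3(H/N;\bz_2)$.
\end{prop}

\begin{proof}
Take $L$ with $c_1(L)=v$. Then $\Ind D_L$ has dimension $-1+2=1$. The symmetries
of sign $\chi(h)$ over the elements $h\in H$ form a group, which is an extension
of $H$ by $S^1$. This group acts on the determinant line of $D_L$ by linear and
conjugate linear isometries. Since the index is one, $u\in S^1$ acts there as
multiplication by $u$. So the stabilizer of a unit vector contains exactly one
symmetry over each $h\in H$. We identify $H$ with this stabilizer. Then $\Ind D_L$
is a virtual complex representation of $N$ of dimension one, with trivial
determinant. Let $\tau$ be its character.

We show that $\tau(g)=1$ for all $g\in N$, by induction on the order of $g$. This
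is clear for $g=1$. For $g\ne1$, write the restriction of $\tau$ to
$\langle g\rangle$ as $\sum m_\lambda\lambda$, where $\lambda$ runs over the
characters of $\langle g\rangle$ and $m_\lambda\in\bz$. By induction $\tau=1$ on
the even powers of $g$. By Corollary~\ref{bound} we have $|\tau|\le2$ on the odd
powers. The orthogonality relations give
\[ \sum m_\lambda^2\le\frac12\cdot1+\frac12\cdot4=\frac52 . \]
Since $\sum m_\lambda=1$, the left hand side is odd, and so it equals $1$. Thus
$\tau$ restricts to a single character $\lambda$. This character is the
determinant, which is trivial.

It follows that $(\Ind D_L)^N$, the index of the twisted Dirac operator over
$X/N$, has dimension one. Proposition~\ref{BU} now gives the result.
\end{proof}

\begin{prop}\label{root}
Let $H$, $v$ and $\chi$ be as in Proposition~\ref{twisted}. Then there is a nonzero
$e\in P$ with $he=\chi(h)e$ for all $h\in H$.
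\end{prop}

\begin{proof}
Proposition~\ref{twisted} applies to every subgroup of $H$. We distinguish two
cases.

\subsubsection*{The case when $\chi$ is trivial}
The image of $H$ in $SO(P)$ is cyclic or dihedral. If it is cyclic, it fixes a
nonzero vector. Otherwise it contains a subgroup $Q\cong\bz_2\times\bz_2$, and $P$
is the sum of the three nontrivial characters of $Q$. Then
$w_3(P)=xy(x+y)\ne0$ in $H^*(Q;\bz_2)=\bz_2[x,y]$. This contradicts
Proposition~\ref{twisted} for the preimage of $Q$ in $H$.

\subsubsection*{The case when $\chi$ is nontrivial}
Let $h\in H$ satisfy $\chi(h)=-1$, and suppose that $h$ acts on $P$ as a rotation
of order $2^r$. We claim that $r=1$. Apply Proposition~\ref{twisted} to
$\langle h\rangle$, and let $Q$ be the resulting quotient group. If $r=0$, then
$Q=\bz_2$ acts on $P\otimes\chi$ by $-1$, and $w_3(P\otimes\chi)\ne0$. If $r\ge2$,
then $Q=\bz_{2^r}$, and $H^*(Q;\bz_2)=\bz_2[x,y]/(x^2)$ with $\deg x=1$ and
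$\deg y=2$. The element $h$ acts on $P\otimes\chi$ by $-1$ on a line, and by a
rotation of order $2^r$ on the orthogonal plane. So $w_3(P\otimes\chi)=xy\ne0$.
Both cases are impossible, which proves the claim.

Thus every element outside $K=\ker\chi$ has trace $-1$ on $P$. The multiplicity of
$\chi$ in $P$ is therefore
\[ \frac1{|H|}\sum_{h\in H}\chi(h)\tr(h|P)=\frac12\dim P^K+\frac12>0 . \qedhere \]
\end{proof}

\section{Applications to the realization problem}

We begin with the criterion for realization by isometries. Let $O^+(\Lambda)$ be
the group of isometries of $\Lambda$ that preserve the orientations of the
positive definite 3--planes. We identify $\Lambda$ with the second cohomology of
the $K3$ manifold $M$.

\begin{defn}
An action of a finite group $G$ on $\Lambda$ by elements of $O^+(\Lambda)$ is
\emph{metric} if it is faithful and preserves a positive definite 3--plane that is
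orthogonal to no root.
\end{defn}

The name is justified by the following consequence of the global Torelli theorem.

\begin{thm}[{\cite[Chapter 12.K]{Be}, \cite{FL}}]\label{torelli}
A finite subgroup of $O^+(\Lambda)$ lifts to a group of isometries of a Ricci-flat
metric on $M$ if and only if its action on $\Lambda$ is metric.
\end{thm}

Let a finite group $G$ act on $\Lambda$ by elements of $O^+(\Lambda)$, and let $P$
be an invariant positive definite 3--plane. The space $P^\perp$ is negative
definite, so it contains finitely many roots. Let $R_G$ be the set of roots in
$P^\perp$ that are killed by every $G$ equivariant linear map
$\phi\colon P^\perp\to P$. It is a $G$ invariant root system, possibly empty, whose
components are of type $A$, $D$ or $E$. It is the set of roots of the lattice
$L_G$ of \cite{FL}. The first part of the next proposition is also in \cite{FL}.

\begin{prop}\label{lattice}
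\begin{enumerate}
\item If the action is faithful and $R_G$ is empty, then the action is metric.
\item Let $v\in P^\perp$ be a root such that $gv$ is $\pm v$ or is orthogonal to
$v$ for each $g\in G$. Let $H$ be the stabilizer of $\{\pm v\}$, and let $\chi$ be
the character by which $H$ acts on $v$. If $P$ contains $\chi$, then $v\notin R_G$.
\item Let a finite 2--group act by isometries on a nonempty root system $R$ with
components of type $A$, $D$ or $E$. Then $R$ contains a root $v$ such that each
$gv$ is $\pm v$ or is orthogonal to $v$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A generic equivariant map $\phi$ is nonzero on all the roots in $P^\perp$. Let
$\phi^*\colon P\to P^\perp$ be its adjoint, and put
$P_t=\{x+t\phi^*x : x\in P\}$. This plane is invariant, and it is positive
definite for small $t$. The roots orthogonal to $P_t$ stay in a bounded set as
$t\to0$. So for small $t$ any such root $v$ lies in $P^\perp$. But then
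$v\cdot(x+t\phi^*x)=t\,\phi(v)\cdot x$, which is nonzero for some $x$ if $t\ne0$.

(2) Let $e\in P$ span a copy of $\chi$. The map
$\phi(x)=\sum_{gH\in G/H}(x\cdot gv)\,ge$ is well defined and equivariant, and
$\phi(v)=-2e$.

(3) Call a set of mutually orthogonal pairs $\{\pm v\}$ in $R$ a \emph{frame} if it
has the largest possible cardinality. It suffices to show that the number of
frames is odd. For then the 2--group preserves a frame, and any root of that frame
will do. The number of frames is multiplicative over components. The frames of
$A_{n-1}$ and of $D_n$ correspond to the ways of choosing $\lfloor n/2\rfloor$
disjoint pairs from $n$ letters. Their number is the product of the odd integers
up to $n$. In $E_6$, $E_7$ and $E_8$ there are $36$, $63$ and $120$ pairs
$\{\pm v\}$, and the roots orthogonal to one of them form $A_5$, $D_6$ and $E_7$
respectively. So the frames have $4$, $7$ and $8$ elements, and their numbers are
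\[ 36\cdot15/4=135,\qquad 63\cdot15/7=135,\qquad 120\cdot135/8=2025 . \qedhere \]
\end{proof}

Together with \S2 this gives our main theorem.

\begin{thm}\label{main}
Let a finite 2--group $G$ act smoothly on a homotopy $K3$ surface $X$. Then the
action on $H^2(X;\bz)$ is metric. Hence it is isomorphic to the action on
cohomology of a group of isometries of a Ricci-flat $K3$ surface.
\end{thm}

\begin{proof}
The action on $\Lambda$ is faithful by Corollary~\ref{bound}. Suppose that $R_G$ is
not empty. Choose $v\in R_G$ as in Proposition~\ref{lattice}(3). Let $H$ be the
stabilizer of $\{\pm v\}$, acting on $v$ by $\chi$. By Proposition~\ref{root}, $P$
contains $\chi$. Then $v\notin R_G$ by Proposition~\ref{lattice}(2), a
contradiction. So $R_G$ is empty, and Proposition~\ref{lattice}(1) and
Theorem~\ref{torelli} complete the proof.
\end{proof}

\begin{cor}\label{nielsen}
For a finite 2--group $G$ of automorphisms of the intersection form of the $K3$
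manifold $M$, the following are equivalent.
\begin{enumerate}
\item $G$ is the image of a finite group of diffeomorphisms of $M$.
\item $G$ lifts to a group of diffeomorphisms of $M$.
\item $G$ lifts to a group of isometries of a Ricci-flat metric on $M$.
\item $G$ lies in $O^+(\Lambda)$ and preserves a positive definite 3--plane that is
orthogonal to no root.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, a Sylow 2--subgroup of the finite group maps onto $G$, and
Theorem~\ref{main} gives (4). Theorem~\ref{torelli} shows that (4) implies (3).
Clearly (3) implies (2), and (2) implies (1).
\end{proof}

\begin{rem}
\begin{enumerate}
\item The criterion cannot be checked on involutions alone. Write
$\Lambda=U\oplus U\oplus U\oplus2E_8$, where $U$ is the hyperbolic plane and $E_8$
is negative definite. Let $r$ be the reflection in a root $v\in2E_8$, and put
$h(x,y,z,w)=(y,-x,z,rw)$. Then $h$ has order $4$ and acts on a positive definite
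3--plane $P$ as a rotation of order $4$, while $hv=-v$. By Proposition~\ref{root}
and the Sylow argument above, no periodic diffeomorphism of any homotopy $K3$
surface induces $h$. On the other hand $h^2$ is metric, because both characters of
$\langle h^2\rangle$ occur in $P$.
\item As in \cite{FL}, we prescribe only the action on cohomology, which determines
the topological isotopy class. Prescribing the smooth isotopy class is a different
problem, for which Baraglia and Konno \cite{BK} found further obstructions.
\end{enumerate}
\end{rem}

Next we consider arbitrary finite groups. Mukai \cite{Mu} proved that a finite
group acts faithfully by symplectic automorphisms on a $K3$ surface if and only if
it embeds in the Mathieu group $M_{23}$ with at least five orbits on the $24$
letters. We call these groups \emph{Mukai groups}. The proof below uses the
standard device of correcting an action by elements of a Weyl group.

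\begin{thm}\label{general}
Let a finite group $G$ act smoothly on a homotopy $K3$ surface $X$, and let $G_0$
be the kernel of $G\to SO(P)$.
\begin{enumerate}
\item If $G/G_0$ is cyclic or dihedral, then $G$ has a normal subgroup $N$ of odd
order such that $G/N$ acts effectively by isometries on a Ricci-flat $K3$ surface.
\item In every case $G_0$ has a normal subgroup of odd order whose quotient is a
Mukai group.
\item Suppose that $G/G_0$ is a 2--group. Then the action of $G$ on $\Lambda$ is
metric if and only if the action of each cyclic subgroup of odd prime power order
is metric.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\rho\colon G\to O^+(\Lambda)$ be the action, and let $W$ be the Weyl group
of $R=R_G$. It is normalized by $\rho(G)$ and acts trivially on $P$. Put
$N=\rho^{-1}(W)$, a normal subgroup of $G$ contained in $G_0$.

Suppose that $N$ contains an involution $z$. Then $\rho(z)\ne1$ by
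Corollary~\ref{bound}. The group $W$ acts freely on the complement of the root
hyperplanes, so the fixed space of $z$ lies in the hyperplane orthogonal to some
$v\in R$. This means that $zv=-v$. Since $z$ acts trivially on $P$, this
contradicts Proposition~\ref{root}. Hence $N$ has odd order.

By hypothesis there are a nonzero $e\in P$ and a character $\chi$ of $G$ with
$ge=\chi(g)e$ for all $g$. Fix a Weyl chamber $C$ in the span of $R$, and let $u$
be the sum of the positive roots. The coset $W\rho(g)$ contains exactly one element
$\rho'(g)$ that maps $C$ to $\chi(g)C$. By uniqueness $\rho'$ is a homomorphism, and
its kernel is $N$. Moreover $\rho'(g)=\rho(g)$ on $P$, and $\rho'(g)u=\chi(g)u$.

We claim that $\rho'$ is a metric action of $G/N$. Let $v\in P^\perp$ be a root. If
$v\notin R$, some $\rho$ equivariant map $\phi\colon P^\perp\to P$ is nonzero on
$v$. This map kills $R$, so $\phi w=\phi$ for $w\in W$, and $\phi$ is also $\rho'$
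equivariant. If $v\in R$, the $\rho'$ equivariant map $x\mapsto(x\cdot u)e$ is
nonzero on $v$. The claim now follows from Proposition~\ref{lattice}(1), and
Theorem~\ref{torelli} gives (1).

(2) Apply (1) to $G_0$. The resulting isometries act trivially on a positive
definite 3--plane, and hence on the self-dual harmonic forms of the Ricci-flat
metric. These are the K\"ahler forms of a hyperk\"ahler structure. So the
isometries are symplectic automorphisms for any of its complex structures.

(3) A metric action restricts to a metric action of every subgroup. Conversely,
suppose that the cyclic subgroups of odd prime power order are metric. By
Theorem~\ref{main} the same is true of the cyclic 2--subgroups. In particular
$\rho$ is faithful. Assume that $R_G$ is not empty. Let $R_1$ be one of its
components, $E$ the span of $R_1$, and $H$ the stabilizer of $R_1$. Put
$H_0=H\cap G_0$, and let $A$ be the image of $H_0$ in the automorphism group of
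$R_1$.

We first show that $A$ fixes a root of $R_1$. An element $a\in A$ of prime order is
the image of some $g\in H_0$ of prime power order. This $g$ fixes pointwise a
positive definite 3--plane $P'$ that is orthogonal to no root. The orthogonal
projection to $E$ of a generic vector of $P'$ is fixed by $a$ and lies on no root
hyperplane. Thus $a$ preserves a Weyl chamber of $R_1$, and it sends no root to its
negative. It follows that $A$ meets the Weyl group of $R_1$ trivially, and so $A$
embeds in the symmetry group of the Dynkin diagram. If $|A|\le3$, then $A$
preserves a chamber and fixes its highest root. Otherwise $R_1=D_4$ and
$A\cong S_3$. The subgroup of order $3$ preserves a chamber, so it acts by triality
and fixes exactly three pairs $\{\pm v\}$ of roots. An involution in $A$ preserves
one of these pairs, and it cannot send $v$ to $-v$. So $A$ fixes $v$.

The roots of $R_1$ fixed by $H_0$ therefore form a nonempty $H$ invariant root
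system $R'$. Let $T$ be a Sylow 2--subgroup of $H$. Then $H=H_0T$, since $H/H_0$ is
a 2--group. Choose $v\in R'$ as in Proposition~\ref{lattice}(3) for the action of
$T$. The elements of $G$ outside $H$ move $v$ to other components of $R_G$. Hence
each $gv$ with $g\in G$ is $\pm v$ or is orthogonal to $v$. The stabilizer of
$\{\pm v\}$ in $G$ is $H_0T_v$, where $T_v$ is the stabilizer in $T$. By
Proposition~\ref{root}, $P$ contains the character by which $T_v$ acts on $v$. The
same holds for $H_0T_v$, because $H_0$ acts trivially on $v$ and on $P$. Now
Proposition~\ref{lattice}(2) gives $v\notin R_G$, a contradiction. So $R_G$ is
empty and the action is metric.
\end{proof}

\begin{cor}\label{mukai}
\begin{enumerate}
\item Let $G$ be a finite group with no nontrivial normal subgroup of odd order.
Then $G$ has a smooth action on some homotopy $K3$ surface that is trivial on $P$
if and only if $G$ is a Mukai group.
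\item If a finite group acts smoothly on a homotopy $K3$ surface, then each of its
nonabelian composition factors is $A_5$, $A_6$ or $PSL(2,7)$. These three groups
are exactly the nonabelian simple groups that act smoothly on the $K3$ manifold.
\end{enumerate}
\end{cor}

\begin{proof}
Claim (1) follows from Theorem~\ref{general}(2) and Mukai's theorem. For (2),
groups of odd order are solvable \cite{FT}, and $A_5$ is the only nonabelian
composition factor of a finite subgroup of $SO(3)$. Every Mukai group is contained
in one of eleven maximal groups \cite{Mu}. The nonsolvable ones among these are
$PSL(2,7)$, $A_6$, $S_5$ and $\bz_2^4\rtimes A_5$. Thus
Theorem~\ref{general}(2) leaves only the three groups listed, and each of them is a
Mukai group.
\end{proof}

Finally we show that the prime $2$ in Theorem~\ref{main} cannot be replaced by $3$.
The construction is an equivariant logarithmic transformation.

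\begin{prop}\label{example}
There is a homotopy $K3$ surface with a smooth action of $\bz_3$ that is trivial on
$P$ and whose action on $\Lambda$ is not metric.
\end{prop}

\begin{proof}
Take an elliptic $K3$ surface with a section of order $3$, for instance
$y^2+a_1xy+a_3y=x^3$ with $a_1$ and $a_3$ general polynomials of degrees $2$ and
$6$. The translation $g$ by this section is a symplectic automorphism. It has six
fixed points, all of type $SU(2)$ \cite{N}. A smooth fiber has a neighborhood
$S^1\times S^1\times D^2$ on which $g$ rotates the second circle through $2\pi/3$.
Let $a$ be the class of this circle, and let $m$ be the class of $\partial D^2$.
Replace the factor $S^1\times D^2$ by a solid torus with meridian $3m+2a$, and call
the resulting 4--manifold $X$. The circle action in the direction of $a$ extends
over the new solid torus, with isotropy $\bz_3$ on its core. Hence $g$ extends to
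$X$. Its fixed set consists of the six points and a torus with trivial normal
bundle.

The complement of the fiber is simply connected, because $m$ bounds a disk in a
section. So $X$ is simply connected. The spin structure on the boundary 3--torus
differs from the Lie group spin structure by a class $\eta\in H^1(T^3;\bz_2)$. It
extends over a filling with meridian $c$ if and only if $\eta(c)=1$. Since
$\eta(3m+2a)=\eta(m)=1$, the manifold $X$ is spin. The signature and the Euler
number are unchanged, so $X$ is a homotopy $K3$ surface. The fixed torus
contributes nothing to the Lefschetz number or to the $G$--signature of $g$. Their
sum is $6+2=8$, so $\tr(g|P)=3$ and $g$ acts trivially on $P$.

Consider any action of $\bz_3$ with a fixed point on a closed simply connected
4--manifold. By a theorem of Edmonds \cite{E}, the first mod $3$ Betti number of
the fixed set equals the number of summands $\bz[e^{2\pi i/3}]$ in the second
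cohomology, regarded as a module over the group. For our action this number is $2$.
If the action on $\Lambda$ were metric, it would be induced by a symplectic
automorphism of a $K3$ surface. The fixed set of that automorphism consists of six
points, and the number would be $0$.
\end{proof}

\begin{rem}
Proposition~\ref{example} shows that no argument valid for all homotopy $K3$
surfaces can extend Theorem~\ref{main} to all finite groups. For the standard $K3$
manifold we do not know whether every smooth action of odd order is metric. This
question includes Edmonds' problem on homologically trivial actions
\cite[Problem 4.124]{Ki}. By Theorem~\ref{general}(3), when the image in $SO(P)$ is
a 2--group, the cyclic groups of odd prime power order are all that remains of the
smooth realization problem.
\end{rem}

\end{document}
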